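# A Direct Derivation of the Outage Probability of Optimum Combining in a Poisson Field of Interferers

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the formula of Ben Sik Ali, Cardinal and Gagnon for the outage probability of optimum combining under Poisson interference and Rayleigh fading. Whitening the desired channel turns the density of the output signal-to-interference-plus-noise ratio (SINR) into a weighted mean of a determinant. For Poisson interferers, this mean reduces to the determinant of an explicit diagonal matrix, and the formula follows by one integration. The proof treats the infinite network directly, with or without noise. It uses no eigenvalue distribution, no hypergeometric function and no SINR formula for fixed interferer positions.

## I. Introduction

An antenna array can use its degrees of freedom both to collect the desired signal and to suppress interference. The linear receiver that best balances the two is the optimum combiner, also called the minimum mean square error (MMSE) receiver [1]. Its performance is of particular interest in ad hoc networks, where the interferers are scattered at random and arrive with very unequal powers.

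### A. Problem statement and contribution

We consider an $L$-antenna receiver in a Poisson field of interferers. The outage probability for $L=1$ follows from the Laplace transform of the interference [2]. Ben Sik Ali, Cardinal and Gagnon [3] found it for every $L$, in the form of a Poisson tail probability. Louie, McKay, Jindal and Collings [4] independently obtained a result that also covers spatial multiplexing. Zhu and Govindasamy [5] extended the method of [3] to non-homogeneous networks.

The formula is elementary, but its derivation in [3] rests on a substantial result about random matrices with prescribed interferer powers. The contribution of this paper is a proof of the full theorem that avoids this result. Apart from linear algebra and calculus, it needs only textbook properties of Poisson processes.

### B. Organization of the paper

Section II describes the model. Section III reviews earlier work, then states and proves the theorem. Section IV interprets the proof and applies it to other networks, and Section V concludes. One scalar integral is evaluated in the Appendix.

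## II. System Model

### A. Network and channel model

The receiver is at the origin and its transmitter is at distance $d_r$. The interferer positions $X_k$ form a Poisson point process (PPP) of density $\lambda$ on $\mathbb R^2$. Every node transmits with unit power, and the path-loss exponent is $\alpha>2$.

The fading vectors are $\mathbf c_r$ for the desired link and $\mathbf c_k$ for the interferers. They are independent of each other and of the positions, and each has the circularly symmetric Gaussian law $\mathcal{CN}(\mathbf 0,\mathbf I_L)$. The noise power per antenna is $\sigma^2$. Either $\lambda$ or $\sigma^2$ may be zero, but not both, since the SINR would then be infinite.

### B. SINR under optimum combining

Put $\mathbf v_k=|X_k|^{-\alpha/2}\mathbf c_k$, and let $^H$ denote the conjugate transpose. The covariance matrix of interference plus noise is

$$
\mathbf R=\sigma^2\mathbf I_L+\sum_k\mathbf v_k\mathbf v_k^H. \tag{1}
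$$

Almost surely $\sum_k\|\mathbf v_k\|^2<\infty$. Indeed, the unit disc contains finitely many interferers, and the others contribute a finite mean because $\alpha>2$.

The matrix $\mathbf R$ is also almost surely positive definite. This is clear if $\sigma^2>0$. If $\lambda>0$, there are infinitely many interferers, and $L$ independent Gaussian vectors almost surely span $\mathbb C^L$.

The optimum weight vector $\mathbf R^{-1}\mathbf c_r$ gives the SINR $d_r^{-\alpha}Z$, where

$$
Z=\mathbf c_r^H\mathbf R^{-1}\mathbf c_r .
$$

For an SINR threshold $\beta$, we write $\gamma=\beta d_r^\alpha$. The outage probability is then $F(\gamma,\lambda)=\Pr(Z\le\gamma)$.

## III. Outage Probability Derivation

### A. Related results

Two lines of work are relevant. The first concerns the law of $Z$ for finitely many interferers with fixed powers $P_j$. Khatri [6] treated such quadratic forms with hypergeometric functions of matrix arguments. Gao, Smith and Clark [7], [8] reduced these functions and included noise, obtaining

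$$
\Pr(Z>\gamma\mid P_1,\dots,P_N)=\frac{\sum_{i=0}^{L-1}a_i\gamma^i}{e^{\sigma^2\gamma}\prod_{j=1}^N(1+P_j\gamma)},
$$

where the $a_i$ are the Taylor coefficients of the denominator. The proof in [3] quotes this formula and expands the $a_i$ in symmetric polynomials. It then averages over the positions and the number of nodes in a disc, and lets the disc grow. None of these steps is used below.

The second line concerns expected determinants. For a sum of a Poisson number of i.i.d. rank-one matrices, the determinant commutes with the expectation. This is shown by Dereziński, Liang and Mahoney [9, Lemmas 4 and 5], and a proof through the Mecke equation appears in [10, Appendix B]. Step 3 below is a weighted version of that identity, and we prove it in full. The whitening in Step 1 is a standard device of multivariate statistics. What we have not found in the literature is the combination of the two to obtain the SINR distribution.

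We use the following facts from [11, Chapters 3–5]. By the marking and mapping theorems, the vectors $\mathbf v_k$ form a PPP on $\mathbb C^L$ whose intensity measure $\nu$ is given by

$$
\int g\,d\nu=\lambda\int_{\mathbb R^2}\mathrm E\big[g(|x|^{-\alpha/2}\mathbf c)\big]\,dx,\qquad \mathbf c\sim\mathcal{CN}(\mathbf 0,\mathbf I_L). \tag{2}
$$

Let $u\ge0$ be measurable and put $S=\sum_k u(\mathbf v_k)$. The Laplace functional formula states that

$$
\mathrm E[e^{-S}]=\exp\Big(-\int(1-e^{-u})\,d\nu\Big). \tag{3}
$$

The multivariate Mecke equation, applied to $e^{-S}$ times a function $g$ of $n$ points, states that

$$
\mathrm E\Big[e^{-S}\sum_{k_1,\dots,k_n\ \text{distinct}}g(\mathbf v_{k_1},\dots,\mathbf v_{k_n})\Big]=\mathrm E[e^{-S}]\int g\;d(e^{-u}\nu)^{\otimes n}. \tag{4}
$$

It holds for every measurable complex-valued $g$ for which the integral on the right converges absolutely.

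### B. Outage probability expression

Define

$$
\psi(t)=\lambda\Delta t^{2/\alpha}+\sigma^2t,\qquad \Delta=\frac{2\pi}{\alpha}\,\Gamma(2/\alpha)\,\Gamma(1-2/\alpha).
$$

**Theorem 1** ([3, Theorem 1]). *For every $L\ge1$ and $\gamma>0$, the outage probability of the optimum combiner is*

$$
F(\gamma,\lambda)=1-\sum_{i=0}^{L-1}\frac{\psi(\gamma)^i}{i!}\,e^{-\psi(\gamma)}. \tag{5}
$$

*Proof.* **Step 1: the density of $Z$.** Let $\mathbf y=\mathbf R^{-1/2}\mathbf c_r$, so that $Z=\|\mathbf y\|^2$. Given $\mathbf R$, the vector $\mathbf y$ has law $\mathcal{CN}(\mathbf 0,\mathbf R^{-1})$. Its unconditional density is therefore

$$
p(\mathbf y)=\pi^{-L}\,\mathrm E\big[e^{-\mathbf y^H\mathbf R\mathbf y}\det\mathbf R\big].
$$

For any fixed unitary $\mathbf U$, the matrices $\mathbf U\mathbf R\mathbf U^H$ and $\mathbf R$ have the same law. Hence $p(\mathbf y)=p(\|\mathbf y\|\mathbf e_1)$, where $\mathbf e_j$ denotes the $j$th coordinate vector. The ball $\|\mathbf y\|^2\le t$ has volume $\pi^Lt^L/L!$, so $Z$ has density

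$$
f(t)=\frac{t^{L-1}}{(L-1)!}\,\mathrm E\big[e^{-tR_{11}}\det\mathbf R\big],\qquad t>0. \tag{6}
$$

**Step 2: a Laplace transform and a diagonal matrix.** Fix $t>0$ and write $P=|x|^{-\alpha}$. The squared modulus $h$ of a fading coefficient is exponential with mean one, so

$$
\mathrm E[e^{-tPh}]=\frac1{1+tP},\qquad \mathrm E[he^{-tPh}]=\frac1{(1+tP)^2}.
$$

Take $u(\mathbf z)=t|z_1|^2$, for which $tR_{11}=\sigma^2t+S$. By (2), (3) and the integral in the Appendix,

$$
-\log\mathrm E[e^{-tR_{11}}]=\sigma^2t+\lambda\int_{\mathbb R^2}\frac{tP}{1+tP}\,dx=\psi(t). \tag{7}
$$

Now let $\nu_t=e^{-u}\nu$ and define

$$
\mathbf M=\sigma^2\mathbf I_L+\int\mathbf z\mathbf z^H\,\nu_t(d\mathbf z).
$$

The fading coefficients are independent across antennas. Using (2) and comparing with (7), we get

$$
\begin{aligned}
M_{11}&=\sigma^2+\lambda\int_{\mathbb R^2}\frac{P}{(1+tP)^2}\,dx=\psi'(t),\\
M_{jj}&=\sigma^2+\lambda\int_{\mathbb R^2}\frac{P}{1+tP}\,dx=\frac{\psi(t)}{t},\qquad 2\le j\le L.
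\end{aligned}
$$

In particular, $\int\|\mathbf z\|^2\,d\nu_t<\infty$. The off-diagonal entries vanish, since $\nu_t$ is unchanged when any one coordinate changes sign. Thus

$$
\det\mathbf M=\psi'(t)\,\big(\psi(t)/t\big)^{L-1}. \tag{8}
$$

**Step 3: averaging the determinant.** We claim that

$$
\mathrm E\big[e^{-tR_{11}}\det\mathbf R\big]=\mathrm E[e^{-tR_{11}}]\,\det\mathbf M. \tag{9}
$$

Put $\mathbf a_j(\mathbf z)=\bar z_j\mathbf z$. The $j$th columns of $\mathbf R$ and $\mathbf M$ are, respectively,

$$
\sigma^2\mathbf e_j+\sum_k\mathbf a_j(\mathbf v_k)\qquad\text{and}\qquad\sigma^2\mathbf e_j+\int\mathbf a_j\,d\nu_t .
$$

For $J=\{j_1<\dots<j_n\}\subseteq\{1,\dots,L\}$, let $D_J(\mathbf z^{(1)},\dots,\mathbf z^{(n)})$ be the determinant with $\mathbf a_{j_m}(\mathbf z^{(m)})$ in column $j_m$, and with $\sigma^2\mathbf e_j$ in each column $j\notin J$. A determinant is linear in each column, so

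$$
\det\mathbf R=\sum_J\sum_{k_1,\dots,k_n}D_J(\mathbf v_{k_1},\dots,\mathbf v_{k_n}),\qquad \det\mathbf M=\sum_J\int D_J\,d\nu_t^{\otimes n}. \tag{10}
$$

The term $J=\emptyset$ equals $\sigma^{2L}$ in both expansions. All sums and integrals converge absolutely, because Hadamard's inequality bounds $|D_J|$ by a constant times $\prod_m\|\mathbf z^{(m)}\|^2$.

If an interferer occurs twice among $k_1,\dots,k_n$, then two columns are multiples of the same vector, and the term is zero. The first expansion therefore runs over distinct indices only. Multiplying it by $e^{-tR_{11}}=e^{-\sigma^2t}e^{-S}$ and applying (4) to each $D_J$ gives $\mathrm E[e^{-tR_{11}}]$ times the second expansion. This proves (9).

Finally, substituting (7)–(9) in (6) yields

$$
f(t)=\frac{\psi(t)^{L-1}}{(L-1)!}\,e^{-\psi(t)}\,\psi'(t). \tag{11}
$$

Since $\psi(0)=0$, the substitution $s=\psi(t)$ gives

$$
F(\gamma,\lambda)=\int_0^{\psi(\gamma)}\frac{s^{L-1}e^{-s}}{(L-1)!}\,ds,
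$$

and repeated integration by parts gives (5). ∎

## IV. Discussion and Application

### A. Origin of the gamma law

Equation (11) says that $\psi(Z)$ has the gamma law with shape $L$ and unit scale. The proof accounts for each of its factors. The exponential is the Laplace transform of the interference plus noise at one antenna. The direction of the whitened signal contributes $\psi'(t)$. Each of the $L-1$ orthogonal directions contributes $\psi(t)/t$, and these denominators cancel the volume factor $t^{L-1}$ in (6).

The noise-limited and interference-limited regimes need no separate argument. If $G$ denotes a gamma variable with shape $L$ and unit scale, then $Z$ is distributed as $G/\sigma^2$ when $\lambda=0$, and as $(G/(\lambda\Delta))^{\alpha/2}$ when $\sigma^2=0$.

### B. Application: non-homogeneous networks

The geometry of the network served only to ensure that $\mathbf R$ is finite and invertible, and to evaluate the integral in (7). The same proof therefore recovers the extension due to Zhu and Govindasamy [5, Theorem 1], which we state in terms of received powers.

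**Corollary 1.** *Let the mean received powers of the interferers form a PPP on $(0,\infty)$ with intensity measure $\mu$, where $\int\min(1,P)\,\mu(dP)<\infty$. Suppose that $\sigma^2>0$ or that $\mu$ has infinite mass. Under the Rayleigh fading of Section II, the outage probability is given by (5) with*

$$
\psi(t)=\sigma^2t+\int\frac{tP}{1+tP}\,\mu(dP).
$$

*Proof.* Finitely many powers exceed one, and the others have a sum with finite mean. Hence $\mathbf R$ is almost surely finite, and it is positive definite as in Section II. By dominated convergence, $\psi(0+)=0$ and $\psi$ can be differentiated under the integral for $t>0$. Steps 1–3 now apply with $\mu(dP)$ in place of $\lambda\,dx$. ∎

## V. Conclusion

This paper gave a direct proof of the exact outage probability of optimum combining in a Poisson field with Rayleigh fading. The SINR density is a weighted mean of $\det\mathbf R$. Because each interferer has rank one, this mean reduces to the determinant of a diagonal matrix whose entries are read off from the single-antenna Laplace transform. The distribution of the SINR for fixed interferer positions is never needed.

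## Appendix: Evaluation of the Integral in (7)

With $P=|x|^{-\alpha}$, polar coordinates and the substitution $s=r^\alpha/t$ give

$$
\int_{\mathbb R^2}\frac{tP}{1+tP}\,dx=2\pi\int_0^\infty\frac{t\,r}{t+r^\alpha}\,dr=\frac{2\pi}{\alpha}\,t^{2/\alpha}\int_0^\infty\frac{s^{2/\alpha-1}}{1+s}\,ds=\Delta t^{2/\alpha}.
$$

The last equality is Euler's beta integral, which converges because $0<2/\alpha<1$.

The expression for $M_{11}$ comes from differentiating under the first integral. This is justified because, for $t\ge t_0>0$, the derivative $P/(1+tP)^2$ is bounded by the integrable function $P/(1+t_0P)$.
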